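\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}

\allowdisplaybreaks

\begin{document}

\title[Small gaps between zeros of derivatives of $\xi$]{Small gaps between zeros of derivatives of the Riemann $\xi$-function via resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming the Riemann hypothesis, we show that a positive proportion of the gaps between consecutive zeros of $\xi'$ are shorter than $0.589$ times the average spacing. The previous constant was $0.796$. We also obtain explicit constants for all higher derivatives. The proof tests a quotient of shifts of $\xi^{(k)}$ against Dirichlet polynomials supported on integers without small prime factors.
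\end{abstract}

\maketitle

\section{Introduction}

Let $s=\sigma+it$ and let
\[
\xi(s)=g(s)\zeta(s),\qquad g(s)=\half s(s-1)\pi^{-s/2}\Gamma(s/2),
\]
be the Riemann $\xi$-function (see \cite{Tit} for its basic theory). The Riemann hypothesis (RH) implies that, for every $k\ge0$, all zeros of $\xi^{(k)}$ lie on the line $\sigma=1/2$. A proof of RH was recently announced by Alp\"oge, with Claude (see \cite{Banks}); we keep it as an explicit assumption throughout. For fixed $k$, we list the positive ordinates of the zeros of $\xi^{(k)}$, with multiplicity, as
\[
0<\gamma_1\le\gamma_2\le\ldots .
\]
The zeros of successive derivatives interlace, so the number $N_k(T)$ of these ordinates up to $T$ satisfies
\[
N_k(T)=N_0(T)+O_k(1)\sim\frac{T}{2\pi}\log T .
\]
The frequency of short gaps is measured by
\[
D_k(c):=\liminf_{T\to\infty}\frac1{N_k(T)}\,\#\Big\{n:\gamma_n\le T,\ (\gamma_{n+1}-\gamma_n)\frac{\log\gamma_n}{2\pi}<c\Big\}.
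\]

Differentiation tends to make zeros more evenly spaced \cite{FR}, but the zeros of $\xi'$ are still expected to have arbitrarily small normalized gaps. Farmer, Gonek, and Lee \cite{FGL} computed the pair correlation of these zeros in a restricted range, in connection with the Alternative Hypothesis for the zeros of $\zeta$, and deduced that $D_1(0.91)>0$. Bian \cite{Bian} studied the pair correlation for higher derivatives. Bui \cite{Bui} then proved
\begin{equation}\label{eq:bui}
D_1(0.796)>0\qquad\text{and}\qquad \liminf_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\frac{\log\gamma_n}{2\pi}\le0.7203\quad(k=1).
\end{equation}
All of these results assume RH.

For $\zeta$ itself, small gaps are traditionally found by the method of Montgomery and Odlyzko \cite{MO}, in which the number of zeros in a short interval is averaged against the square of a Dirichlet polynomial, called a resonator. Bondarenko and Heap \cite{BH} recently applied a resonator to a quotient of shifted zeta functions instead. They showed in this way that the lower limit of the normalized gaps is at most $1/2$ when $k=0$.

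In this paper we use such quotients for the derivatives of $\xi$, in a form that detects a positive proportion of the gaps.

\begin{theorem}\label{main}
For $k\ge1$, let $c_k$ be the solution in $(1/2,1)$ of $\pi c\cot(\pi c)=-k$. Assuming RH, we have $D_k(c)>0$ in each of the following cases:
\[
\begin{cases}
c\ge0.589 &\text{ and } k=1,\\
c\ge0.637 &\text{ and } k=2,\\
c>c_k &\text{ and } k\ge1.
\end{cases}
\]
\end{theorem}

The case $k=1$ improves both statements in \eqref{eq:bui}, which are the best earlier bounds known to us. We have not found the other two cases in the literature. The theorem falls short of the expected existence of arbitrarily small gaps. As in the earlier work, a multiple zero counts as a gap of length zero, and we do not exclude that the gaps we find are of this kind.

The idea of resonating a quotient of shifts is due to Bondarenko and Heap, and resonators that imitate a power of $1/\zeta$ go back to \cite{CGG, MO}. Two further points give the positive proportion. First, we support the resonator on integers with a bounded number of large prime factors, as is familiar from sieve theory. Its fourth moment is then bounded, although its length is almost $T$. Second, we show that the positivity of the quotient survives the presence of a small proportion of short gaps. The only mean values we evaluate are diagonal ones of length less than $T$, as in the higher correlation theorem of Rudnick and Sarnak \cite{RS}.

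In Section~\ref{sec:reduction} we state a criterion for $D_k(c)>0$ in terms of a quadratic form in one variable, which depends on an integer parameter $r$, and we reduce the criterion to two propositions. These are proved in Sections~\ref{sec:positivity} and~\ref{sec:mean}, using moment bounds from Appendix~\ref{sec:moments}. In Section~\ref{sec:rone} we solve the resulting extremal problem for $r=1$, which gives the constants $c_k$. In Section~\ref{sec:poly} we take $r=2$ and $r=3$ to obtain the other two cases of Theorem~\ref{main}.

\section{Reduction to an extremal problem}\label{sec:reduction}

Fix integers $k,r\ge1$ and a real number $0<h<\pi$. Define the real polynomial
\[
V(a)=\Big(1+2\frac{d}{da}\Big)^k a^r,
\]
which has degree $r$. We call a real function $u\in C^\infty[0,1]$ a \emph{test function} if $u(0)=\ldots=u^{(r-1)}(0)=0$, and we set
\begin{equation}\label{eq:Q}
Q(u)=\im\bigg(e^{ih}\int_0^1\Big(V\Big(ih+\frac{d}{dy}\Big)u(y)\Big)^2(1-y)^{r^2-1}\,dy\bigg).
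\end{equation}

\begin{theorem}\label{criterion}
Assume RH. If $Q(u)<0$ for some test function $u$, then $D_k(c)>0$ for every $c>h/\pi$.
\end{theorem}

We first collect some facts about the functions
\[
H_j(s)=\frac{\xi^{(j+1)}(s)}{\xi^{(j)}(s)}.
\]
The function $\xi^{(j)}(\half+z)$ is even or odd and has order one. Hence $H_j(s)=\sum_\rho(s-\rho)^{-1}$, where the zeros $\rho$ of $\xi^{(j)}$ are summed symmetrically. If these zeros lie on the critical line, then $\re H_j>0$ for $\sigma>1/2$, so the zeros of $\xi^{(j+1)}$ lie on that line too. By RH and induction, this holds for all $j$. The Schwarz--Pick lemma now gives
\begin{equation}\label{eq:pick}
\bigg|\frac{H_j'(s)}{H_j(s)}\bigg|\le\frac1{\sigma-\half}\qquad(\sigma>\half),
\end{equation}
and integrating horizontally we get
\begin{equation}\label{eq:harnack}
\frac{\sigma-\half}{\sigma'-\half}\le\bigg|\frac{H_j(\sigma+it)}{H_j(\sigma'+it)}\bigg|\le\frac{\sigma'-\half}{\sigma-\half}\qquad(\half<\sigma\le\sigma').
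\end{equation}
Let $T$ be large and write $L=\log T$. By Stirling's formula and Leibniz's rule, $|H_j(2+it)|\asymp_j L$ for $t\asymp T$. Thus \eqref{eq:harnack} shows that
\begin{equation}\label{eq:Hsize}
1\ll_j|H_j(s)|\ll_j L^2\qquad\Big(\half+\frac1{2L}\le\sigma\le2,\quad t\asymp T\Big).
\end{equation}

Now suppose $Q(u)<0$. Extend $u$ by zero to $y<0$, and smoothly with compact support to $y>1$. The extension has $r$ weak derivatives in $L^2(\R)$, and $Q$ is continuous in the corresponding Sobolev norm. After a small translation and a mollification, we may therefore assume that $u$ is smooth and compactly supported in $(3\ep,\infty)$ for some $0<\ep<1/6$. Put
\begin{equation}\label{eq:F}
v(x)=u(1-x),\qquad F=V\Big(ih-\frac d{dx}\Big)v .
\end{equation}
Then $F$ is smooth, has compact support in $(-\infty,1-3\ep)$, and
\begin{equation}\label{eq:negative}
\im\bigg(e^{ih}\int_0^1F(x)^2x^{r^2-1}\,dx\bigg)=Q(u)<0.
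\end{equation}

Next we define the resonator. For $0<\eta<1/2$, fix a smooth function $\varphi\colon\R\to[0,1]$ that is supported in $[\eta,2/\eta]$ and equals $1$ on $[2\eta,1/\eta]$. Write $x_n=(\log n)/L$, and let $\kappa$ be the completely multiplicative function with
\[
\kappa(p)=-r\varphi(x_p)
\]
at each prime $p$. We set
\[
f(s)=\sum_n\frac{\kappa(n)F(x_n)}{n^s},\qquad f^*(s)=\ov{f(1-\ov s)},\qquad M=\sum_m\frac{\kappa(m)^2}{m^{1+1/L}}\ge1 .
\]
The polynomial $f$ has length at most $T^{1-3\ep}$, and $ff^*=|f|^2$ on the critical line.

We work in the intervals $J_m=[T-mU,T+mU]$, where $U=T^{1-\ep}$ and $m=1,2,3$. With $\Delta=T^{1-2\ep}$, define the entire function
\[
W(s)=\frac1{2U\Delta\sqrt\pi}\int_{J_1}\exp\bigg(\frac{(s-\half-i\tau)^2}{\Delta^2}\bigg)d\tau .
\]
It is positive on the critical line. For $\half\le\sigma\le2$ we have $W(s)\ll1/U$, and
\begin{equation}\label{eq:Wdecay}
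W(s)\ll\exp\big(-(t-T)^2/(4\Delta^2)\big)\le\exp(-T^{2\ep})\qquad(|t-T|\ge2U).
\end{equation}
Moreover, on any vertical line and for any $X>0$,
\begin{equation}\label{eq:Wtransform}
\int_\R W(s)\,dt=1,\qquad\bigg|\int_\R W(s)X^{s-1/2}\,dt\bigg|\le\exp\big(-\tfrac14\Delta^2\log^2X\big).
\end{equation}

Let $\delta=h/L$ and $\sigma_0=\half+K/L$, where $K\ge1$ is the constant in Lemma~\ref{moments} below. The quantity we study is
\[
I=\int_{J_2}R(s)f(s)f^*(s)W(s)\,dt\quad(s=\sigma_0+it),\qquad R(s)=\frac{\xi^{(k)}(s+i\delta)}{\xi^{(k)}(s-i\delta)} .
\]
From now on, implied constants may depend on $k$, $r$, $h$, $u$, and $\eta$, unless we say otherwise, and $o(1)$ refers to $T\to\infty$. We use the notation
\[
\|G\|_q=\bigg(\frac1{4U}\int_{J_2}|G(\sigma_0+it)|^q\,dt\bigg)^{1/q}.
\]

\begin{lemma}\label{moments}
There is an absolute constant $K\ge1$ such that $\|R\|_4$, $\|f\|_4$, and $\|f^*\|_4$ are all $O(1)$.
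\end{lemma}

Let $B$ be the number of indices $n$ with $\gamma_n\in J_3$ and $\gamma_{n+1}-\gamma_n<2\delta$.

\begin{proposition}\label{positivity}
There is a constant $C=C(k,r,h,u,\eta)$ with the following property. If $0<\lambda<1/2$ is fixed and $B\le\lambda^5UL$, then $\im I\ge-C\lambda-o(1)$.
\end{proposition}

\begin{proposition}\label{mean}
We have
\[
\lim_{\eta\to0}\,\limsup_{T\to\infty}\bigg|\frac IM-\frac{e^{ih}}{\Gamma(r^2)}\int_0^1F(x)^2x^{r^2-1}\,dx\bigg|=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By \eqref{eq:negative}, Proposition~\ref{mean}, and $M\ge1$, we can fix $\eta$ and $\alpha>0$ such that $\im I\le-\alpha$ for all large $T$. Fix $0<\lambda<1/2$ with $C\lambda<\alpha$. Proposition~\ref{positivity} then gives $B>\lambda^5UL$ for all large $T$. Each gap counted by $B$ has normalized length at most $h/\pi+o(1)$, which is less than $c$.

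For large $X$, the interval $[X/2,X]$ contains disjoint intervals of the form $J_3$ with total length at least $X/4$. Adding their contributions gives $\gg X\log X$ gaps of normalized length less than $c$ below height $X$. Hence $D_k(c)>0$.
\end{proof}

\section{Positivity and the removal of short gaps}\label{sec:positivity}

In this section we prove Proposition~\ref{positivity}. We divide out of $R$ the zeros that begin a short gap, and we replace what remains by a bounded function whose imaginary part is nonnegative on the critical line.

By the Hadamard factorization,
\[
R(s)=\prod_\rho\frac{s-\rho+i\delta}{s-\rho-i\delta},
\]
where the product runs symmetrically over all zeros $\rho=\half+i\gamma$ of $\xi^{(k)}$. Write $R=R_1R_2$, where $R_1$ consists of the $B$ factors with $\gamma_n\in J_3$ and $\gamma_{n+1}-\gamma_n<2\delta$. For $\sigma>1/2$ we have
\[
\arg\frac{s-\rho+i\delta}{s-\rho-i\delta}=\int_{\gamma-\delta}^{\gamma+\delta}\frac{\sigma-\half}{(\sigma-\half)^2+(t-\tau)^2}\,d\tau .
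\]
The intervals $(\gamma-\delta,\gamma+\delta)$ attached to the factors of $R_2$ with $\gamma\in J_3$ are disjoint, so these factors contribute at most $\pi$ to $\arg R_2$. If $t\in J_2$ and $\half<\sigma\le\sigma_0$, then the factors with $\gamma\notin J_3$ contribute
\[
\ll\delta\sum_{\gamma\notin J_3}\frac1{(t-\gamma)^2}\ll\frac{\delta L}{U}=o(1).
\]
Thus $0\le\arg R_2\le7\pi/6$ in this rectangle when $T$ is large.

Define the meromorphic function
\[
S=\frac{R_2}{1-i\lambda R_2}.
\]
In the same rectangle, $w=-i\lambda R_2$ satisfies $|\arg w|\le2\pi/3$, and so $|1+w|\ge\half\max(1,|w|)$. Consequently
\begin{equation}\label{eq:S}
|S|\le\frac2\lambda\qquad\text{and}\qquad|S-R_2|\le2\lambda|R_2|^2 .
\end{equation}
In particular, $S$ has no poles in the closed rectangle. On the critical line $R_2$ is real away from its poles, so there
\[
\im S=\frac{\lambda R_2^2}{1+\lambda^2R_2^2}\ge0 .
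\]
We apply Cauchy's theorem to $Sff^*W$. The horizontal sides are negligible by \eqref{eq:Wdecay} and \eqref{eq:S}, since $ff^*\ll T^{O(1)}$. As $ff^*W\ge0$ on the critical line, we obtain
\begin{equation}\label{eq:Spositive}
\im\int_{J_2}S(s)f(s)f^*(s)W(s)\,dt\ge-o(1)\qquad(s=\sigma_0+it).
\end{equation}

It remains to compare $S$ with $R$ on the line $\sigma=\sigma_0$. We have $R_1=e^{i\Phi}$, where
\[
\Phi(s)=\sum_{\rho}\int_{-\delta}^{\delta}\frac{d\tau}{s-\rho+i\tau}
\]
and the sum is over the $B$ zeros occurring in $R_1$. To see that $\Phi$ is usually small, we use the classical argument for Kolmogorov's weak-type inequality (see \cite{Koosis}). Since $\re\Phi\ge0$, the function $\Psi=\Phi/(\lambda+\Phi)$ is holomorphic for $\sigma>1/2$ and satisfies $\re\Psi\ge|\Psi|^2$. Also, $\Psi(s)=2\delta B/(\lambda s)+O_{T,\lambda}(|s|^{-2})$ at infinity. Closing the contour with a large semicircle gives
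\[
\int_\R\re\Psi(\sigma_0+it)\,dt=\frac{2\pi\delta B}{\lambda}.
\]
Let $\mathcal E=\{t:|\Phi(\sigma_0+it)|>\lambda\}$. On this set $|\Psi|\ge1/2$, so
\[
\operatorname{meas}\mathcal E\le\frac{8\pi\delta B}\lambda\le8\pi h\lambda^4U .
\]

For $t\in J_2\setminus\mathcal E$ we have $|R_2-R|\le2\lambda|R|$ and $|R_2|\le2|R|$, and hence by \eqref{eq:S}
\[
|S-R|\le2\lambda|R|+8\lambda|R|^2 .
\]
For $t\in J_2\cap\mathcal E$ we use $|S-R|\le2/\lambda+|R|$. Lemma~\ref{moments} and H\"older's inequality now give
\[
\|S-R\|_2\ll\lambda+\lambda^{-1}(\lambda^4)^{1/2}+(\lambda^4)^{1/4}\ll\lambda,
\]
with constants independent of $\lambda$. The integral in \eqref{eq:Spositive} therefore differs from $I$ by
\[
\ll\|S-R\|_2\,\|f\|_4\,\|f^*\|_4\ll\lambda .
\]
This proves Proposition~\ref{positivity}. \qed

\section{Evaluation of the mean value}\label{sec:mean}

Here we prove Proposition~\ref{mean}. We start by replacing $R$ with a Dirichlet series. Let
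\[
\ell=\half\log\frac{iT}{2\pi}=\frac L2+O(1),\qquad Z(s)=\Big(1+\frac1\ell\frac d{ds}\Big)^k\zeta(s).
\]
Suppose $\sigma_0\le\sigma\le2$ and $t\in J_3$. Stirling's formula gives $g'/g=\ell+O(T^{-\ep})$, and the derivatives of $g'/g$ are $O(1/T)$. Hence $g^{(j)}/g=\ell^j+O(L^jT^{-\ep})$. By \eqref{eq:Hsize} and Cauchy's estimates, $\zeta^{(j)}/\zeta\ll L^{2j}$. Leibniz's rule then shows that
\[
\frac{\xi^{(k)}}{\xi}=\ell^k\frac Z\zeta+O(L^{3k}T^{-\ep}).
\]
The left side equals $H_0\cdots H_{k-1}$, which has modulus $\gg1$ by \eqref{eq:Hsize}. It follows that $Z$ has no zeros in this region and that, for $\sigma_0\le\sigma\le2$ and $t\in J_2$,
\begin{equation}\label{eq:R0}
R(s)=\big(1+O(T^{-\ep/2})\big)R_0(s),\qquad R_0(s):=e^{2i\delta\ell}\,\frac{Z(s+i\delta)}{Z(s-i\delta)} .
\end{equation}
We also have
\begin{equation}\label{eq:Rexp}
R(s)=\exp\bigg(i\int_{-\delta}^{\delta}H_k(s+i\tau)\,d\tau\bigg),
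\end{equation}
so \eqref{eq:Hsize} shows that $R$ and $R_0$ are $\ll T^{O(1)}$ there.

By Lemma~\ref{moments}, replacing $R$ with $R_0$ changes $I$ by $o(1)$. We then move the integral to $\sigma=2$ and extend it to the whole line, which is permitted by \eqref{eq:Wdecay}. On this line the terms of the Dirichlet series $Z/\zeta-1$ have absolute sum $O(1/L)$. Therefore
\[
R_0(s)=\sum_{l\ge1}\frac{b(l)}{l^s}\qquad\text{with}\qquad\sum_{l\ge1}\frac{|b(l)|}{l^2}\ll1 .
\]
We integrate term by term using \eqref{eq:Wtransform} with $X=n/(lm)$, where $m,n\le T^{1-3\ep}$ are the summation variables of $f$ and $f^*$. If $lm\ne n$, then $\Delta|\log X|\ge\Delta/(2n)\ge T^{\ep}/2$, and if $l>T^2$, then $|\log X|\ge\half\log l$. These terms thus contribute $o(1)$ in total. Since $\kappa$ is completely multiplicative, the terms with $lm=n$ give
\begin{equation}\label{eq:diagonal}
\frac IM=\int_{[0,1]}F(x)G(x)\,d\nu(x)+o(1),
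\end{equation}
where $\nu$ is the measure with mass $\kappa(m)^2/(mM)$ at each point $x_m$, and
\[
G(x)=\sum_l\frac{b(l)\kappa(l)}{l}\,\ov{F(x+x_l)} .
\]

We first find the limit of $\nu$. By the definition of $M$ we have $\int e^{-x}\,d\nu(x)=1$, so $\nu([0,1])\le e$. For $a>0$, Mertens' theorem gives
\[
\lim_{T\to\infty}\int e^{-ax}\,d\nu(x)=\exp\bigg(r^2\int_0^\infty\varphi(x)^2\,\frac{e^{-ax}-e^{-x}}{x}\,dx\bigg),
\]
and by Frullani's integral the right side tends to $a^{-r^2}$ as $\eta\to0$. This is the Laplace transform of $x^{r^2-1}\,dx/\Gamma(r^2)$. Two applications of the continuity theorem for Laplace transforms of positive measures \cite[Section~XIII.1]{Feller} give
\begin{equation}\label{eq:nu}
\lim_{\eta\to0}\lim_{T\to\infty}\int F(x)^2\,d\nu(x)=\frac1{\Gamma(r^2)}\int_0^1F(x)^2x^{r^2-1}\,dx .
\end{equation}

To find the limit of $G$, we consider the series
\[
\Theta(a)=\sum_l\frac{b(l)\kappa(l)}{l^{1+a/L}} .
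\]

\begin{lemma}\label{symbol}
There are positive constants $a_0$ and $C_0$, depending only on $k$ and $r$, with the following properties. On the line $\re a=a_0$, and for $T$ large in terms of $\eta$, the series $\Theta(a)$ converges absolutely and $|\Theta(a)|\le C_0$. At each point of this line,
\[
\lim_{\eta\to0}\lim_{T\to\infty}\Theta(a)=e^{ih}\,\frac{V(a+ih)}{V(a-ih)} .
\]
\end{lemma}

\begin{proof}
For a formal Dirichlet series $A=\sum_n A_nn^{-s}$, put
\[
[A]=\sum_n|A_n\kappa(n)|\,n^{-1-a_0/L}.
\]
This seminorm is submultiplicative and invariant under vertical shifts of $s$. For $1\le j\le k$, the series $Y_j=L^{-j}(\log\zeta)^{(j)}$ satisfies
\[
[Y_j]\le r\int_0^\infty x^{j-1}e^{-a_0x}\,dx+o(1)=\frac{r\,(j-1)!}{a_0^j}+o(1).
\]
Since $|L/\ell|\le3$, the series $Z/\zeta-1$ is a polynomial in $Y_1,\ldots,Y_k$ of degree at most $k$, with no constant term and with coefficients $O_k(1)$. We can therefore choose $a_0=a_0(k,r)$ such that $[Z/\zeta-1]\le1/2$ and $[Y_1]\le1$ for large $T$. Then $[Z/\zeta]\le3/2$ and $[\zeta/Z]\le2$, while
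\[
\big[\zeta(s+i\delta)/\zeta(s-i\delta)\big]\le\exp\big(2h[Y_1]\big)\le e^{2\pi}.
\]
As $e^{2i\delta\ell}\to e^{ih}$, this bounds $[R_0]$ and proves the first assertion.

Multiplying coefficients by $\kappa$ commutes with products, shifts, and derivatives of Dirichlet series. Hence, with
\[
P(a)=\prod_p\big(1-\kappa(p)p^{-1-a/L}\big)^{-1},\qquad\mathcal V(a)=\Big(1+\frac L\ell\frac d{da}\Big)^k\frac{P(a)}{P(1)},
\]
we have $\Theta(a)=e^{2i\delta\ell}\,\mathcal V(a+ih)/\mathcal V(a-ih)$. By Mertens' theorem,
\[
\lim_{T\to\infty}\frac{P(a)}{P(1)}=\exp\bigg(r\int_0^\infty\varphi(x)\,\frac{e^{-x}-e^{-ax}}x\,dx\bigg),
\]
and this tends to $a^r$ as $\eta\to0$. Both limits are locally uniform in $\re a>0$, so they can be differentiated. Since $L/\ell\to2$, we get $\mathcal V\to V$. Finally, $[Z/\zeta-1]\le1/2$ implies $|\mathcal V(a)|\ge\half|P(a)/P(1)|$ for $\re a=a_0$, so the denominators stay nonzero in both limits.
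\end{proof}

For $\psi\in C_c^\infty(\R)$, write $\wt\psi(a)=\int\psi(x)e^{ax}\,dx$. For every real $\beta$ and every $A>0$, we have
\begin{equation}\label{eq:laplace}
\psi(x)=\frac1{2\pi i}\int_{(\beta)}\wt\psi(a)e^{-ax}\,da,\qquad\wt\psi(a)\ll_{\psi,A}\frac{e^{O_\psi(|\re a|)}}{(1+|a|)^{A}} .
\end{equation}
Since $v$ and $V$ are real, \eqref{eq:F} shows that $F$ and $\ov F$ have transforms $V(a+ih)\wt v(a)$ and $V(a-ih)\wt v(a)$, respectively. Therefore
\[
G(x)-e^{ih}F(x)=\frac1{2\pi i}\int_{(a_0)}\big(\Theta(a)V(a-ih)-e^{ih}V(a+ih)\big)\,\wt v(a)e^{-ax}\,da .
\]
By Lemma~\ref{symbol} and dominated convergence,
\[
\lim_{\eta\to0}\limsup_{T\to\infty}\sup_{0\le x\le1}|G(x)-e^{ih}F(x)|=0 .
\]
Together with \eqref{eq:diagonal}, \eqref{eq:nu}, and $\nu([0,1])\le e$, this proves Proposition~\ref{mean}. \qed

\section{Exact solution for \texorpdfstring{$r=1$}{r=1}}\label{sec:rone}

We now look for test functions with $Q(u)<0$. If we write $V(ih+d/dy)u=X+iY$ with $X$ and $Y$ real, then \eqref{eq:Q} becomes
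\begin{equation}\label{eq:XY}
Q(u)=\int_0^1\big((X^2-Y^2)\sin h+2XY\cos h\big)(1-y)^{r^2-1}\,dy .
\end{equation}

For $r=1$ we have $V(a)=a+2k$, so $X=u'+2ku$ and $Y=hu$. Using $u(0)=0$, we find
\[
\frac{Q(u)}{\sin h}=\int_0^1(u')^2\,dy+(4k^2-h^2+4kh\cot h)\int_0^1u^2\,dy+(2k+h\cot h)\,u(1)^2 .
\]
The function $w(y)=h\cot(hy)$ satisfies $w'+w^2=-h^2$. An integration by parts therefore turns the last expression into
\[
\frac{Q(u)}{\sin h}=\int_0^1(u'-wu)^2\,dy+2(k+h\cot h)\bigg(2k\int_0^1u^2\,dy+u(1)^2\bigg).
\]
The first integral is nonnegative and vanishes for $u(y)=\sin(hy)$. Hence $Q$ takes a negative value if and only if $h\cot h<-k$. Since $h\cot h$ decreases on $(0,\pi)$, this means $h>\pi c_k$. Theorem~\ref{criterion} now gives the third case of Theorem~\ref{main}.

We have $c_1\approx0.646$, $c_2\approx0.729$, and $c_3\approx0.782$. For $k=0$ the same equation has the solution $1/2$, which is the constant of \cite{BH}.

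\section{Polynomial test functions}\label{sec:poly}

For $k=1$ and $k=2$ we get smaller constants by taking $r=k+1$ and $u(y)=y^r$. The integral in \eqref{eq:XY} can then be evaluated exactly with
\[
\int_0^1y^j(1-y)^{m}\,dy=\frac{j!\,m!}{(j+m+1)!}.
\]

Let $(k,r)=(1,2)$. Then $V(a)=a^2+4a$, and $u(y)=y^2$ gives
\[
X=2+8y-h^2y^2,\qquad Y=4h(y+y^2).
\]
For $j=0,\ldots,4$, the numbers $840\int_0^1y^j(1-y)^3\,dy$ are $210,42,14,6,3$. Thus
\[
840\,Q(u)=(3080-616h^2+3h^4)\sin h+8h(272-9h^2)\cos h .
\]
At $h=1.85$ the first coefficient lies in $(0,1007)$ and the second exceeds $3569$, while $0<\sin h<0.9613$ and $\cos h<-0.2755$. Therefore
\[
840\,Q(u)<1007\cdot0.9613-3569\cdot0.2755<-15 .
\]
Since $1.85/\pi<0.589$, the first case of Theorem~\ref{main} follows.

Let $(k,r)=(2,3)$ and $h=2$. Then $V(a)=a^3+12a^2+24a$, and $u(y)=y^3$ gives
\[
X=6+72y+36y^2-48y^3,\qquad Y=36y+144y^2+40y^3 .
\]
It follows that
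\begin{align*}
X^2-Y^2&=36+864y+4320y^2-5760y^3-29232y^4-14976y^5+704y^6,\\
2XY&=432y+6912y^2+23808y^3+12672y^4-10944y^5-3840y^6 .
\end{align*}
For $j=0,\ldots,6$, the numbers $45045\int_0^1y^j(1-y)^8\,dy$ are $5005,\frac{1001}2,91,\frac{91}4,7,\frac52,1$. Hence
\[
45045\,Q(u)=633332\sin2+1444344\cos2 ,
\]
which is negative because $\sin2<0.9093$ and $\cos2<-0.4161$. Since $2/\pi<0.637$, this gives the second case of Theorem~\ref{main}.

\appendix

\section{Moment bounds}\label{sec:moments}

We prove Lemma~\ref{moments}. The input is the following estimate of Selberg \cite[Section~14.21]{Tit}. Assume RH, and let $t>2$, $4\le x\le t^2$, and $\sigma_1=\half+1/\log x$. Then
\begin{equation}\label{eq:selberg}
\frac{\zeta'}{\zeta}(\sigma_1+it)\ll\bigg|\sum_{n<x^2}\frac{\Lambda_x(n)}{n^{\sigma_1+it}}\bigg|+\log t ,
\end{equation}
with an absolute implied constant, where the weights $\Lambda_x(n)$ do not depend on $t$ and satisfy $0\le\Lambda_x(n)\le\Lambda(n)$.

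We claim that there is an absolute constant $C_1$ such that, for fixed $K\ge1$, large $T$, and every integer $j\ge1$,
\begin{equation}\label{eq:Hmoments}
\bigg(\frac1{6U}\int_{J_3}|H_0(\sigma_0+it)|^{2j}\,dt\bigg)^{1/(2j)}\le C_1L\Big(1+\frac jK\Big).
\end{equation}
Suppose first that $K/4\le j\le L/6$, and take $x=T^{1/(4j)}$. Then $x\ge4$ and $\sigma_1=\half+4j/L\ge\sigma_0$. The squares and higher powers of primes contribute $O(\log x)$ to the sum in \eqref{eq:selberg}. The $j$-th power of the sum over primes has length at most $T^{1/2}\le U$. By the mean value theorem for Dirichlet polynomials \cite{MV}, the mean over $J_3$ of the $2j$-th power of the modulus of that sum is
\[
\ll j!\,\bigg(\sum_{p<x^2}\frac{\log^2p}{p}\bigg)^j\le(C_2L)^{2j},
\]
with $C_2$ absolute. Since $g'/g\ll L$, the normalized $L^{2j}$-norm of $H_0(\sigma_1+it)$ on $J_3$ is $O(L)$. By \eqref{eq:harnack}, passing from $\sigma_1$ to $\sigma_0$ costs a factor $4j/K$, and \eqref{eq:Hmoments} follows in this range. For $j<K/4$ we use H\"older's inequality and the case $j=\lceil K/4\rceil$. For $j>L/6$ we use \eqref{eq:harnack} with $\sigma'=2$, which gives $H_0(\sigma_0+it)\ll L^2/K\ll Lj/K$. This proves the claim.

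Now fix $K\ge1$ with $K>8\pi eC_1$. Expanding the exponential and using \eqref{eq:Hmoments}, we obtain
\[
\frac1{6U}\int_{J_3}\exp\bigg(\frac{8\pi|H_0(\sigma_0+it)|}{L}\bigg)dt\le\sum_{j\ge0}\frac{\big(8\pi C_1(1+j/K)\big)^j}{j!}\ll1 .
\]
Since $H_{j+1}=H_j+H_j'/H_j$, inequality \eqref{eq:pick} gives $|H_k|\le|H_0|+kL$ on the line $\sigma=\sigma_0$. By \eqref{eq:Rexp}, Jensen's inequality, and $\delta<\pi/L$,
\[
|R(s)|^4\le\frac1{2\delta}\int_{-\delta}^\delta e^{8\delta|H_k(s+i\tau)|}\,d\tau\ll\frac1{2\delta}\int_{-\delta}^\delta e^{8\pi|H_0(s+i\tau)|/L}\,d\tau .
\]
Integrating over $J_2$ shows that $\|R\|_4\ll1$.

We turn to the resonator. Consider the power sums
\[
\Sigma_j(s)=\sum_p\kappa(p)^jp^{-js}.
\]
They involve only primes in $[T^\eta,T^{2/\eta}]$, so $\Sigma_j\ll1$ on the line $\sigma=\sigma_0$ for each fixed $j\ge2$. For $j=1$, put $\psi(x)=\varphi(x)/x$. If $\sigma=\sigma_0$ and $t\asymp T$, then
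\[
\Sigma_1(s)=-\frac rL\sum_n\frac{\Lambda(n)\psi(x_n)}{n^s}+O(1)=\frac r{2\pi L}\int_\R\frac{\zeta'}\zeta\Big(s+\frac{i\tau}L\Big)\wt\psi(i\tau)\,d\tau+O(1).
\]
For the second equality we inserted \eqref{eq:laplace} with $\beta=L$ and moved the contour to $\re a=0$. By RH the only pole crossed is at $a=L(1-s)$, and its residue is negligible by the decay of $\wt\psi$.

Fix $q\ge1$. By \eqref{eq:Hmoments} we have $\|(\zeta'/\zeta)(\,\cdot+i\tau/L)\|_q\ll_qL$ for $|\tau|\le2U$. For larger $\tau$ we use the bound $O(L\log(T+|\tau|))$, which follows from \eqref{eq:harnack}, together with the decay of $\wt\psi$. Minkowski's inequality then gives
\begin{equation}\label{eq:P1}
\|\Sigma_1(\,\cdot+i\tau/L)\|_q\ll_q1\qquad(|\tau|\le U).
\end{equation}

Let $\Omega(n)$ denote the number of prime factors of $n$, counted with multiplicity, and put
\[
E(s)=\sum_{\Omega(n)\le1/\eta}\frac{\kappa(n)}{n^s}.
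\]
By Newton's identities, $E$ is a polynomial, depending only on $\eta$, in the $\Sigma_j$ with $j\le1/\eta$. Hence \eqref{eq:P1} gives $\|E(\,\cdot+i\tau/L)\|_4\ll1$ for $|\tau|\le U$, and trivially this norm is $\ll T^{O(1)}$ for all $\tau$. If $\kappa(n)F(x_n)\ne0$, then $n\le T$ and every prime factor of $n$ is at least $T^\eta$, so $\Omega(n)\le1/\eta$. Therefore
\[
f(s)=\frac1{2\pi}\int_\R E\Big(s+\frac{i\tau}L\Big)\wt F(i\tau)\,d\tau ,
\]
and Minkowski's inequality and the decay of $\wt F$ give $\|f\|_4\ll1$. Finally, on the line $\sigma=\sigma_0$ the conjugate of $f^*$ is the polynomial $f$ with $F(x)$ replaced by $e^{2Kx}F(x)$. The same argument thus gives $\|f^*\|_4\ll1$. \qed

\end{document}
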